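\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}
\title{Moving multiples of curves with ample normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
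\maketitle

\begin{abstract}
Hartshorne conjectured that a smooth subvariety with ample normal bundle has a multiple which moves in a covering family. This is false for subvarieties of dimension two, and it is an open problem for curves. We prove it for a curve $C\subset X$ with ample normal bundle $N$ whenever $\bigwedge^2N\otimes\omega_C^{-1}$ is ample. On a threefold this condition says that $K_X\cdot C<0$. It follows that the conjecture holds on all Fano threefolds, and more generally on all threefolds whose anticanonical divisor is pseudoeffective of positive numerical dimension. The proof constructs nodal curves in a normal cone whose obstructions are all detected by holomorphic $2$-forms.
\end{abstract}

\section{Introduction}

This paper is about deformations of multiples of a positively embedded curve. Let $X$ be a smooth complex projective variety. We say that an effective cycle on $X$ \emph{moves in a covering family} if it belongs to an algebraic family of effective cycles, with irreducible parameter space, such that every irreducible component of the total space dominates $X$.

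Let $Y\subset X$ be a smooth subvariety with ample normal bundle. When $Y$ is a divisor, Hartshorne showed that $|mY|$ is base point free for $m\gg0$ \cite[Theorem III.4.2]{Har70}. He conjectured that in any codimension some multiple of $Y$ moves in a large family \cite[\S III.4]{Har70}. Following \cite[Conjecture A]{Ott16}, we take this to mean a family covering $X$. Fulton and Lazarsfeld found a counterexample in which $Y$ is a surface \cite{FL82}.

For a curve $C$ the question has remained open. The answer is positive if $\dim X=2$ or if $C$ has genus at most one; see \cite[\S1.1]{Ott16}. Campana and Flenner showed that a multiple of the zero section moves in the total space of an ample bundle on a curve \cite{CF90}. There are also numerical results. Ottem proved that $[C]$ lies in the interior of the cone of curves \cite{Ott16}, and Lau extended this to locally ample curves on singular varieties \cite{Lau18}. The cone spanned by such classes is studied in \cite{Wu26}. These numerical results produce cycles in the class of $mC$, but they do not produce deformations of $mC$.

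We prove the conjecture under one further condition on the normal bundle.

\begin{thmx}\label{thm:A}
Let $C$ be a smooth connected curve in a smooth projective variety $X$, with normal bundle $N$. Suppose that $N$ and $\bigwedge^2N\otimes\omega_C^{-1}$ are ample. Then some positive multiple of $C$ moves in a covering family.
\end{thmx}

The hypothesis allows $H^1(C,N)$ to be large. For instance, $N$ may have a quotient line bundle of degree one while $C$ has arbitrary genus. In dimension three the statement becomes the following.

\begin{thmx}\label{thm:B}
Let $C$ be a smooth connected curve with ample normal bundle in a smooth projective threefold $X$. If $K_X\cdot C<0$, then some positive multiple of $C$ moves in a covering family.
\end{thmx}

The Riemann--Roch theorem shows that such a curve moves, but its deformations may all stay in one surface. The content of Theorem~\ref{thm:B} is that a multiple of $C$ leaves every surface. Combined with the results of Ottem and Lau, it settles the conjecture for a large class of threefolds.

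\begin{thmx}\label{thm:C}
Let $X$ be a smooth projective threefold such that $-K_X$ is pseudoeffective and $\kappa_\sigma(-K_X)>0$, for example a Fano threefold. Then every smooth subvariety of $X$ with ample normal bundle has a positive multiple which moves in a covering family.
\end{thmx}

We do not settle the conjecture for all curves. On threefolds, the case $K_X\cdot C\geq0$ remains open.

Let us describe the proof of Theorem~\ref{thm:A}. We degenerate a neighborhood of $C$ to a vector bundle $V$ over $C$. In Section~\ref{sec:cone} we find curves in $V$ which can be made to pass through many more points than they have obstructions. In Section~\ref{sec:config} we glue these curves together until every remaining obstruction is detected by a $2$-form on $V$. In Section~\ref{sec:proof} the residue theorem turns these obstructions into explicit equations, which we solve using a cyclic symmetry.

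Removing obstructions by attaching curves is an idea from \cite{KMM92} and \cite{GHS03}, where the attached curves are rational. The use of differential forms to control obstructions is a form of semiregularity \cite{Blo72}; compare also the cosections of \cite{KL13}. We prove the versions that we need.

\begin{notation}
We work over $\CC$. A vector bundle and its total space are denoted by the same letter. An \emph{immersion} is an unramified morphism, not necessarily injective. We write $\mu_{\min}$ for the smallest Harder--Narasimhan slope, and $\kappa_\sigma$ for Nakayama's numerical dimension \cite{Nak04}.
\end{notation}

\section{Preliminaries}

\subsection{Slopes}
A vector bundle on a smooth projective curve is ample if and only if $\mu_{\min}>0$ \cite{Har71}. Semistability is preserved by tensor, symmetric and exterior products, and by finite pullback. Let $g$ be the genus of $C$, and let $\mu_1\leq\mu_2\leq\cdots$ be the Harder--Narasimhan slopes of $N$, each repeated as often as the rank of its graded piece. For $\dim X\geq3$ the hypothesis of Theorem~\ref{thm:A} reads
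\begin{equation}\label{eq:hyp}
\mu_1>0,\qquad \mu_1+\mu_2>2g-2 .
\end{equation}

\subsection{Immersions of nodal curves}\label{sec:imm}
Let $f:Z\to V$ be an immersion of a nodal curve into a smooth variety. \'Etale locally $f$ is a regular embedding, so
\[
N_f^\vee=\ker(f^*\Omega^1_V\to\Omega^1_Z)
\]
is locally free. Consider deformations of the pair $(Z,f)$, with $V$ deforming in a prescribed way. They have no infinitesimal automorphisms. Along a small extension with kernel $J$ they lift locally, and the liftings form a torsor under $N_f\otimes J$. In particular, for fixed $V$ and projective $Z$, the moduli stack of immersions has tangent space $H^0(N_f)$ at $f$, and each of its components through $f$ has dimension at least $\chi(N_f)$.

For projective $Z$, the obstruction space $H^1(N_f)$ is dual to $H^0(N_f^\vee\otimes\omega_Z)$. At a smooth point $z\in Z$ we view a section $\sigma$ of $N_f^\vee\otimes\omega_Z$ as a bilinear form
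\[
T_zZ\times T_{f(z)}V\to\CC,\qquad \sigma(\xi,\xi)=0\ \text{ for }\xi\in T_zZ .
\]
A $2$-form $\Omega$ on $V$ defines such a section $\Omega|_Z$ by restriction.

\begin{lemma}\label{lem:node}
Let $\sigma$ be a section of $N_f^\vee\otimes\omega_Z$ near a node. Its restrictions $\sigma_1,\sigma_2$ to the two branches have at most simple poles. If they have no poles, and $\xi_1,\xi_2$ are tangent to the branches at the node, then
\begin{equation}\label{eq:node}
\sigma_1(\xi_1,\xi_2)=-\sigma_2(\xi_2,\xi_1).
\end{equation}
If $\Omega$ is a regular $2$-form, then $\Omega|_Z$ is a regular section of $N_f^\vee\otimes\omega_Z$.
\end{lemma}

\begin{proof}
Choose analytic coordinates in which the curve is given by $x_1x_2=x_3=\dots=x_n=0$. The sheaf $\omega_Z$ is generated by a form $\omega_0$ which equals $dx_1/x_1$ on the first branch and $-dx_2/x_2$ on the second. So $N_f^\vee\otimes\omega_Z$ has the basis $d(x_1x_2)\otimes\omega_0$ and $dx_i\otimes\omega_0$ for $i\geq3$. The first element is $(dx_1\wedge dx_2)|_Z$, which satisfies \eqref{eq:node}. The others have simple poles and do not contribute to \eqref{eq:node}. Finally, for $i\geq 3$ we have $(dx_1\wedge dx_i)|_Z=x_1dx_i\otimes\omega_0$ and $(dx_2\wedge dx_i)|_Z=-x_2dx_i\otimes\omega_0$, while $(dx_i\wedge dx_j)|_Z=0$ for $j\geq3$.
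\end{proof}

\subsection{\'Etale covers}
The next lemma is an instance of the limit multiplicity estimates of DeGeorge and Wallach \cite{DW78}. We include the short proof.

\begin{lemma}\label{lem:L2}
Let $Y$ be a smooth projective curve of genus $g_Y\geq2$, and let $E$ be a vector bundle on $Y$ with $\mu_{\min}(E)>g_Y-1$. For every $\epsilon>0$ there are connected \'etale covers $\pi:Z\to Y$, of arbitrarily large degree $m$, such that
\[
h^1(Z,\pi^*(E\otimes L))\leq\epsilon m\qquad\text{for all }L\in\Pic^0(Y).
\]
\end{lemma}

\begin{proof}
Give $Y$ its hyperbolic metric. Since $\pi_1(Y)$ is residually finite, $Y$ has finite covers of arbitrarily large injectivity radius. We show that these covers work. By filtering $E$, we may assume that it is stable.

The bundle $F=\omega_Y\otimes(E\otimes L)^\vee$ is stable of some rank $r$ and slope $\kappa(g_Y-1)$, where $\kappa<1$. By the theorem of Narasimhan and Seshadri \cite{NS65}, it has a Hermitian metric of constant central curvature. Its pullback to the unit disc is therefore isometric to $\OO^{\oplus r}$ with the metric $\|u\|^2=|u|^2(1-|w|^2)^\kappa$. Put
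\[
I(R)=\int_{|w|<R}(1-|w|^2)^\kappa\,dA,
\]
where $dA$ is the hyperbolic area form. As $\kappa<1$, we have $I(R)\to\infty$ when $R\to1$.

Suppose that the disc $|w|<R$ embeds in $Z$ for every choice of center. The mean value inequality gives
\[
\|u(z)\|^2\leq I(R)^{-1}\int_Z\|u\|^2dA
\]
for $u\in H^0(Z,\pi^*F)$ and $z\in Z$. So an orthonormal basis $(u_i)$ satisfies $\sum\|u_i(z)\|^2\leq r/I(R)$. Integrating over $Z$ gives $h^0(\pi^*F)\leq rm\operatorname{Area}(Y)/I(R)$, and we conclude by Serre duality.
\end{proof}

\subsection{General position}\label{sec:generic}
We shall use the following fact from linear algebra.

\begin{lemma}\label{lem:linear}
A subspace of codimension at most $c$ in a direct sum $E_1\oplus\dots\oplus E_m$ of vector spaces surjects onto the sum of some $m-c$ of the summands.
\end{lemma}

\begin{proof}
The quotient by the subspace is spanned by the images of at most $c$ summands. Project to the others.
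\end{proof}

It is convenient to argue with generic points. Let $k\subset\CC$ be a countable subfield. A complex point of a variety defined over $k$ is \emph{generic over $k$} if it lies in no proper closed subset defined over $k$. Under a dominant morphism defined over $k$, generic points map to generic points, and every generic point of the target is obtained in this way.

Two tuples of points are \emph{independent over $k$} if the fields which they generate are algebraically independent over $k$. A tuple has a conjugate under $\Aut(\CC/k)$ which is independent of any given countable collection of data. The fixed field of $\Aut(\CC/k)$ is $k$.

\section{Curves in the normal cone}\label{sec:cone}

In this section and the next we assume \eqref{eq:hyp}, with $g\geq2$ and $\dim X\geq3$. We define an exact sequence
\begin{equation}\label{eq:AM}
0\to A\to N\to M\to0
\end{equation}
as follows. If $\mu_1>g-1$, let $A=N$ and $M=0$. Otherwise $\mu_1\leq g-1<\mu_2$, and we let $M$ be the last Harder--Narasimhan quotient of $N$. In this case $M$ is a line bundle of degree $\mu_1$, and $\mu_{\min}(A)=\mu_2$.

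Put $V=A\oplus M$. This bundle has the same slopes as $N$. Let $\Gm$ act on $V$ with weight $2$ on $A$ and weight $3$ on $M$. Functions and differential forms on $V$ are then graded by nonnegative weights. Let $\mathsf v$ be the vector field generating the action. For a form $\beta$ of weight $w$, Cartan's formula says that
\begin{equation}\label{eq:cartan}
w\beta=\iota_{\mathsf v}d\beta+d\iota_{\mathsf v}\beta .
\end{equation}

\begin{lemma}\label{lem:cone}
\begin{enumerate}
\item Every prime divisor of $V$ meets every complete curve in $V$.
\item The space $H^0(V,\Omega^2_V)$ has finite dimension and positive weights, and its elements are exact.
\end{enumerate}
\end{lemma}

\begin{proof}
A prime divisor is cut out by an element of $\bigoplus_jH^0(C,L\otimes\Sym^jV^\vee)$ for some line bundle $L$ on $C$. As $V$ is ample and the divisor is nonempty, $\deg L>0$. A complete curve in $V$ dominates $C$, so (1) follows.

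The sheaf $\Omega^i_V$ is an extension of the pullback of $\bigwedge^iV^\vee$ by the pullback of $\omega_C\otimes\bigwedge^{i-1}V^\vee$. Since $V$ is ample, for $i\geq1$ we get
\[
H^0(V,\Omega^i_V)=\bigoplus_{j\geq0}H^0\bigl(C,\ \omega_C\otimes\textstyle\bigwedge^{i-1}V^\vee\otimes\Sym^jV^\vee\bigr).
\]
For $i=2$ this space has finite dimension and positive weights. For $i=3$ it vanishes by \eqref{eq:hyp}. So all $2$-forms are closed, and they are exact by \eqref{eq:cartan}.
\end{proof}

From now on we write $e=h^0(V,\Omega^2_V)$. The next lemma uses ramification to compensate for the small slope of $M$.

\begin{lemma}\label{lem:kummer}
There is an immersion $f:Y\to V$ of a smooth connected projective curve such that $\mu_{\min}(N_f)>g(Y)-1$.
\end{lemma}

\begin{proof}
If $M=0$, take the zero section. Otherwise put $a=\mu_{\min}(A)$ and $b=\deg M$, so that $1\leq b\leq g-1$. We may replace $C$ by an \'etale cover and $V$ by its pullback. This multiplies $a$, $b$ and $g-1$ by the degree of the cover. So we may assume that $a\geq2g-1-b$.

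Let $d=2g-2b\geq2$. Consider the map
\[
C^{b-1}\times C^d\to\Pic^{db}(C),\qquad (q_i,p_j)\mapsto d\sum q_i+\sum p_j .
\]
The source has dimension $2g-1-b\geq g$, so the differential is surjective at a general point. Torsion points are dense in $\Pic^0(C)$. Hence we can choose distinct points $q_i,p_j$ whose image differs from $M^{\otimes d}$ by a torsion line bundle.

Take a cyclic cover of degree $d$ which is totally ramified over the $p_j$ and \'etale elsewhere. On it, the pullback of $M$ differs by torsion from the reduced preimage of $\sum q_i+\sum p_j$. A further \'etale cover kills this torsion. We obtain $\pi:Y\to C$, of some degree $m$, and a section of $\pi^*M$ which has a simple zero at every ramification point. This section defines an immersion $f:Y\to M\subset V$.

By the Hurwitz formula,
\[
g(Y)-1=m\Bigl(g-1+\frac{d-1}2\Bigr)=m\Bigl(2g-b-\frac32\Bigr).
\]
The normal bundle of $Y$ in the surface $M$ has degree
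\[
m(2-2g+b)+2g(Y)-2=m(2g-b-1).
\]
The bundle $N_f$ is the sum of this line bundle and $\pi^*A$. Therefore $\mu_{\min}(N_f)\geq m(2g-b-1)>g(Y)-1$.
\end{proof}

Let $f_t:Z_t\to V$, for $t\in T$, be a family of immersions over a smooth base. We write $N_t=N_{f_t}$, and $W_t\subset H^0(N_t)$ for the image of the tangent space of $T$. Let $P\to V$ be the bundle of tangent lines, and let $\mathscr U\to T$ be the total space of the family. Taking the tangent line to the curve defines a morphism
\[
\tau:\mathscr U\to P .
\]
For distinct points $z_1,\dots,z_q\in Z_t$, the induced map $\mathscr U\times_T\dots\times_T\mathscr U\to P^q$ is submersive at $(t,z_1,\dots,z_q)$ if $W_t\to\bigoplus N_t|_{2z_i}$ is surjective.

\begin{proposition}\label{prop:free}
There are an integer $h\geq1$ and a family of immersions $f_t:Z_t\to V$ of smooth connected projective curves, over a smooth irreducible variety $T$, with the following properties.
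\begin{enumerate}
\item[(a)] We have $h^1(N_t)\leq h$ for all $t$.
\item[(b)] For general $t$ and $4h+e$ general points $z_i\in Z_t$, the map $W_t\to\bigoplus N_t|_{2z_i}$ is surjective.
\item[(c)] For every prime divisor $H\subset V$, the map $\tau$ is submersive at some point $(t,z)$ with $f_t(z)\in H$.
\item[(d)] The family is $\Gm$-equivariant.
\end{enumerate}
\end{proposition}

\begin{proof}
Start with any immersion $f:Y\to V$ as in Lemma~\ref{lem:kummer}. Replacing $Y$ by an \'etale cover, we may assume that $\mu_{\min}(N_f)>g(Y)+1$. Apply Lemma~\ref{lem:L2} to $N_f(-2y)$. It gives an \'etale cover $\pi:Z\to Y$ of degree $m\geq7(e+1)$ such that, with $h=\lfloor m/7\rfloor$,
\begin{equation}\label{eq:h1}
h^1\bigl(Z,\pi^*(N_f(-2y))\bigr)\leq h\qquad\text{for all }y\in Y .
\end{equation}
It follows that $h^1(\pi^*N_f)\leq h$. Note also that $m-2h\geq4h+e$.

Let $\mathscr M$ be any irreducible component, with its reduced structure, of the moduli stack of immersions through $f\circ\pi$. Let $T\to\mathscr M$ be an \'etale map from a smooth irreducible variety to the open locus where $h^1(N_t)\leq h$. Since $\dim W_t=\dim T\geq\chi(N_t)$, the codimension of $W_t$ in $H^0(N_t)$ is at most $h$.

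Consider members of $\mathscr M$ with $m$ distinct marked points. The condition
\begin{equation}\label{eq:open}
h^1\bigl(N_t(-2z_1-\dots-2z_m)\bigr)\leq h
\end{equation}
is open, and by \eqref{eq:h1} it holds for the fibers of $\pi$. When it holds and $t\in T$, the image of $W_t$ in $\bigoplus N_t|_{2z_i}$ has codimension at most $2h$. By Lemma~\ref{lem:linear}, $W_t$ then surjects onto the sum of $m-2h$ of the summands. This proves (a) and (b).

To obtain (c), we run the construction a second time. The family just found dominates $V$. Its general member satisfies the inequality of Lemma~\ref{lem:kummer}, because that inequality is an open condition. So we may start from such a member. \'Etale covers deform with their base. Hence $Z\to Y\to V$ now extends to a family $Z_b\to Y_b\to V$ over an irreducible base, and this family dominates $V$. After shrinking the base, \eqref{eq:h1} holds for all $b$, by semicontinuity and the properness of $Y_b$. Choose $\mathscr M$ to contain all the maps $Z_b\to V$.

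Given $H$, pick $b$ such that $Y_b$ does not map into $H$. By Lemma~\ref{lem:cone}, some point $y\in Y_b$ maps to $H$. Near the $m$ points of $Z_b$ above $y$, the preimage of $H$ in the universal curve is a relative Cartier divisor. It is therefore flat, and so open, over $\mathscr M$. Consequently there are $t\in T$ and distinct points $z_1,\dots,z_m\in f_t^{-1}(H)$ which satisfy \eqref{eq:open}. Since $m>2h$, the map $W_t\to N_t|_{2z_i}$ is surjective for some $i$. This proves (c).

Finally, replace $T$ by $\Gm\times T$, using the action on $V$. This gives (d) and preserves the other properties.
\end{proof}

\section{Configurations of curves and $2$-forms}\label{sec:config}

Fix a family as in Proposition~\ref{prop:free}. Choose a point $p\in C$ over which $Z_t\to C$ is unramified for general $t$. Let $U_0=C\setminus\{p\}$, let $U_1$ be an affine neighborhood of $p$, and put $U_{01}=U_0\cap U_1$. Write $V_0,V_1,V_{01}$ for their preimages in $V$. For a $1$-form on a curve mapping to $C$, the symbol $\Res$ denotes the sum of the residues at the points above $p$.

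Fix a subspace $\Theta\subset H^0(V_{01},\Omega^2_V)$ of dimension at most $e$. Let $k\subset\CC$ be a countable algebraically closed field over which all of these data are defined. The goal of this section is the following statement.

\begin{proposition}\label{prop:config}
For every $\ell\geq2$ there is an immersion $f:Z\to V$ of a connected nodal projective curve with the following properties.
\begin{enumerate}
\item The components of $Z$ are members of $T$ which are generic over $k$. They form a union of orbits of the group of $\ell$-th roots of unity. No node lies above $p$.
\item Let $\theta\in\Theta$, and let $\sigma$ be a section of $N_f^\vee\otimes\omega_Z$ over $f^{-1}(V_0)$ such that $\sigma-\theta|_Z$ is regular above $p$. Then $\sigma=\Omega|_Z$ for a regular $2$-form $\Omega$ on $V_0$ such that $\Omega-\theta$ is regular on $V_1$.
\end{enumerate}
\end{proposition}

For $\theta=0$, property (2) says that $H^0(V,\Omega^2_V)$ surjects onto the dual of the obstruction space $H^1(N_f)$.

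\subsection{Configurations}
Let $\mathscr P_q$ be the irreducible variety of tuples $(t;z_1,\dots,z_q;\eta_1,\dots,\eta_q)$, where $z_a\in Z_t$ and $\eta_a$ is a line in $T_{f_t(z_a)}V$. By Proposition~\ref{prop:free}(b), the map
\begin{equation}\label{eq:dominant}
\mathscr P_q\to(P\times_VP)^q,\qquad (t;z_a;\eta_a)\mapsto(\tau(t,z_a),\eta_a)_a
\end{equation}
is dominant for $q\leq4h$.

\begin{definition}
A \emph{configuration} is an immersion $f:Z\to V$ of a nodal curve whose components $Z_i=Z_{t_i}$ are members of $T$, subject to the following condition on each $Z_i$. Let $z_1,\dots,z_q$ be the nodes on $Z_i$, and let $\eta_a$ be the tangent line of the other branch at $z_a$. Then $q\leq4h$, and $(t_i;z_a;\eta_a)$ is a generic point of $\mathscr P_q$ over $k$.

Two components are \emph{linked} if they share at least $h$ nodes. A configuration is \emph{linked} if any two of its components are joined by a chain of linked components.
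\end{definition}

For a configuration $Z$, let $K(Z)$ be the vector space of tuples $(\theta,(\sigma_i))$ with the following properties:
\begin{itemize}
\item $\theta\in\Theta$, and $\sigma_i$ is a section of $N_{t_i}^\vee\otimes\omega_{Z_i}$ over the preimage of $U_0$;
\item $\sigma_i-\theta|_{Z_i}$ is regular above $p$;
\item the relation \eqref{eq:node} holds at every node.
\end{itemize}
This space has finite dimension.

\begin{lemma}\label{lem:K}
Let $f:Z\to V$ be a configuration.
\begin{enumerate}
\item Every pair $(\theta,\sigma)$ as in the hypothesis of Proposition~\ref{prop:config}(2) defines an element of $K(Z)$.
\item If $Z$ is linked, then an element of $K(Z)$ is determined by $\theta$ and any one $\sigma_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{lem:node}, it suffices to show that $\sigma_i=\sigma|_{Z_i}$ has zero residue at the nodes $z_1,\dots,z_q$ of $Z_i$. Let $W'\subset H^0(N_{t_i})$ be the space of sections $\nu$ such that $\Res\theta'|_{Z_i}(\,\cdot\,,\nu)=0$ for all $\theta'\in\Theta$. It has codimension at most $e$. By Proposition~\ref{prop:free}(b) and Lemma~\ref{lem:linear}, it surjects onto the sum of the fibers of $N_{t_i}$ at $4h$ general points. Since the nodes are generic, it surjects onto the sum of the fibers at $z_1,\dots,z_q$.

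For $\nu\in W'$, the residue theorem for the form $\sigma_i(\,\cdot\,,\nu)$ gives
\[
\sum_a\langle\operatorname{res}_{z_a}\sigma_i,\ \nu(z_a)\rangle=0 .
\]
The vectors $\nu(z_a)$ are arbitrary, so all of these residues vanish.

(2) Suppose that $\theta=0$ and $\sigma_i=0$, and let $Z_j$ be linked to $Z_i$. Then $\sigma_j$ lies in $H^0(N_{t_j}^\vee\otimes\omega_{Z_j})$, which has dimension at most $h$. By \eqref{eq:node}, $\sigma_j$ vanishes at $h$ independent generic pairs $(z_a,\eta_a)$. Each such condition lowers the dimension of a nonzero space of sections. So $\sigma_j=0$, and we continue along chains of linked components.
\end{proof}

We enlarge configurations by the following construction. Take $h$ points on one member of $T$ and $h$ points on another. Suppose that the $2h$ tangent lines at these points form a generic point of $P^{2h}$ over $k$. At the same points of $V$ choose new lines $\eta_1,\dots,\eta_{2h}$, generic over all previous data. By \eqref{eq:dominant}, there is a member of $T$ which passes through these points with tangent lines $\eta_a$, and which satisfies the genericity condition for a component with these $2h$ nodes. We call it a \emph{bridge}. It is linked to both of the given curves.

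\subsection{Construction of the $2$-forms}
Consider the linked configurations which have a component with at most $2h$ nodes. A single generic member of $T$ is an example. Among them choose $Z^*$ with $\dim K(Z^*)$ minimal, and let $Z_0$ be a component of $Z^*$ with at most $2h$ nodes.

\begin{lemma}\label{lem:form}
For every $(\theta,(\sigma_i))\in K(Z^*)$ there is a regular $2$-form $\Omega$ on $V_0$ such that $\Omega-\theta$ is regular on $V_1$ and $\sigma_i=\Omega|_{Z_i}$ for all $i$.
\end{lemma}

\begin{proof}
Let $k_1\supset k$ be a countable algebraically closed field over which $Z^*$, $\theta$ and the $\sigma_i$ are defined. Let $Z'$ be a linked configuration which contains $Z^*$ and a bridge with $2h$ nodes. The restriction $K(Z')\to K(Z^*)$ is injective by Lemma~\ref{lem:K}, so it is bijective by minimality. Thus our element extends uniquely to every such $Z'$.

\emph{Step 1: probes.} Make the following choices in order, each one generic over $k_1$ and the preceding choices:
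\begin{itemize}
\item a point $t\in T$;
\item $h$ points on $Z_0$ and $h$ points on $Z_t$;
\item a line at each of these $2h$ points.
\end{itemize}
Attach a bridge with these tangent lines. Finally choose $z\in Z_t$ generic over all of these data. The point $v=f_t(z)$ is generic in $V$ over $k_1$. Call the whole tuple, or any of its conjugates under $\Aut(\CC/k_1(v))$, a \emph{probe}.

A probe $\Pi$ gives a linked configuration made of $Z^*$, the bridge and $Z_t$. Let $\sigma_\Pi$ be the extension of our element to $Z_t$, and let $\xi_\Pi\in T_vV$ be a nonzero tangent vector to $Z_t$ at $z$.

Two genericity properties follow from the order of the choices. The line spanned by $\xi_\Pi$ is generic over $k_1(v)$, because $\tau$ is dominant. The $h$ points chosen on $Z_0$, together with the lines chosen at them, are generic over $k_1(t,z)$, and hence over $k_1(v)$.

Let $\Pi$ and $\Pi'$ be probes which are independent over $k_1(v)$. Attach both to $Z^*$, and join $Z_t$ and $Z_{t'}$ by one more node at $v$. By the two properties above, the genericity condition holds on $Z_t$, $Z_{t'}$ and $Z_0$. The component $Z_0$ now has at most $4h$ nodes. So this is again a linked configuration, and our element extends to it. By uniqueness the extension is $\sigma_\Pi$ on $Z_t$ and $\sigma_{\Pi'}$ on $Z_{t'}$. Hence
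\begin{equation}\label{eq:skew}
\sigma_\Pi(\xi_\Pi,\xi_{\Pi'})=-\sigma_{\Pi'}(\xi_{\Pi'},\xi_\Pi).
\end{equation}

\emph{Step 2: a rational $2$-form.} Let $n=\dim V$, and take probes $\Pi_1,\dots,\Pi_n$ which are mutually independent over $k_1(v)$. The vectors $\xi_{\Pi_i}$ form a basis of $T_vV$. By \eqref{eq:skew}, there is a unique alternating form $\Omega_v$ on $T_vV$ such that
\begin{equation}\label{eq:Omega}
\sigma_\Pi(\xi_\Pi,\,\cdot\,)=\Omega_v(\xi_\Pi,\,\cdot\,)
\end{equation}
for $\Pi=\Pi_1,\dots,\Pi_n$. Testing against this basis, we see from \eqref{eq:skew} that \eqref{eq:Omega} holds for every probe independent of the $\Pi_i$. An arbitrary probe can be tested against a second system of $n$ probes, chosen independent both of it and of the first system. So \eqref{eq:Omega} holds for all probes.

The group $\Aut(\CC/k_1(v))$ permutes the probes and respects the unique extensions $\sigma_\Pi$. It therefore fixes $\Omega_v$. This means that $\Omega_v$ is the value at $v$ of a rational $2$-form $\Omega$ on $V$, defined over $k_1$. For the original probe, $\sigma_\Pi$ and $\Omega|_{Z_t}$ are defined over a field over which $z$ is generic, and they agree at $z$. Hence
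\begin{equation}\label{eq:restr}
\sigma_\Pi=\Omega|_{Z_t}.
\end{equation}

\emph{Step 3: regularity.} Let $\Omega'$ be a rational $2$-form defined over $k_1$ with a pole along a prime divisor $H$. By Proposition~\ref{prop:free}(c), some component $H'$ of the preimage of $H$ in $\mathscr U$ dominates $P|_H$. At a general point of $H'$ the curve is transverse to $H$, so $H'$ dominates $T$. As $t$ is generic over $k_1$, the curve $Z_t$ crosses $H$ at a generic point and in a generic direction. The leading coefficient of $\Omega'$ has nonzero contraction with this direction. So $\Omega'|_{Z_t}$ has a pole there.

Apply this to $\Omega$ on $V_0$, and to $\Omega-\theta$ along the fiber over $p$. By \eqref{eq:restr}, $\Omega$ is regular on $V_0$ and $\Omega-\theta$ is regular on $V_1$. The restrictions of $\Omega$ now define an element of $K$ for the configuration given by $\Pi$. It agrees with the extension of our element on $Z_t$, so it agrees everywhere by Lemma~\ref{lem:K}(2).
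\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:config}]
Let $\zeta\in\Gm$ be a primitive $\ell$-th root of unity. Choose $z_1,\dots,z_{2h}\in Z_0$ generic over a field of definition of $Z^*$ containing $k$. The tangent lines of $Z_0$ at $z_1,\dots,z_h$ and of $\zeta Z_0$ at $\zeta z_{h+1},\dots,\zeta z_{2h}$ form a generic point of $P^{2h}$ over $k$. So there is a bridge $Z'$ joining $Z_0$ and $\zeta Z_0$ at these points.

Let $Z$ be obtained from the disjoint union of the curves $\zeta^jZ^*$ by attaching the bridges $\zeta^jZ'$, for $0\leq j<\ell$. Each $\zeta^jZ_0$ acquires $2h$ new generic nodes, so $Z$ is a linked configuration. It satisfies (1).

Let $(\theta,\sigma)$ be as in (2). It defines an element of $K(Z)$ by Lemma~\ref{lem:K}(1). Its restriction to $Z^*$ comes from a form $\Omega$ by Lemma~\ref{lem:form}. Then $\sigma=\Omega|_Z$ by Lemma~\ref{lem:K}(2).
\end{proof}

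\section{Proof of Theorem \ref{thm:A}}\label{sec:proof}

If $\dim X=2$, the statement is \cite[Theorem III.4.2]{Har70}. If $g\leq1$, the pullback of $N$ to a suitable \'etale cover is globally generated and has no $H^1$, so the deformations of this cover dominate $X$. We therefore assume that $\dim X\geq3$ and $g\geq2$. We keep the notation $V$, $T$, $p$, $U_0$, $U_1$ of the previous sections. The space $\Theta$ and the field $k$ will be chosen below.

\subsection{Degeneration to $V$}
Let $\widehat X$ be the formal completion of $X$ along $C$, and let $I$ be the ideal of $C$. Over an affine open set $U\subset C$, formal smoothness identifies $\widehat X$ with the completion of $N$ along its zero section. Splitting \eqref{eq:AM} over $U$, we obtain a chart
\[
\OO_{\widehat X}(U)\cong\prod_{w\geq0}\OO(V|_U)_w ,
\]
where the subscript denotes the weight. Fix such charts over $U_0$ and $U_1$.

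The change of charts alters a function on the base by an element of $I$, a section of $A^\vee$ by an element of $M^\vee+I^2$, and a section of $M^\vee$ by an element of $I^2$. Since $2<3<2+2$, it alters every homogeneous function by terms of strictly higher weight. We say that a function or form on $\widehat X$ has \emph{order at least $w$} if it involves only weights $\geq w$. This notion does not depend on the chart, and neither does the part of weight $w$.

For $u=\sum_{j\geq w}u_j$ of order at least $w$, we write
\[
s^{-w}u=\sum_{j\geq w}s^{j-w}u_j\in\OO(V|_U)[[s]],
\]
and we use the same notation for forms. Under this rescaling, the change of charts becomes a $\CC[[s]]$-automorphism of $\OO(V_{01})[[s]]$ which is the identity modulo $s$. It defines a smooth formal deformation $\mathscr V$ of $V$ over $\CC[[s]]$. The case $w=0$ defines a morphism $\mathscr V\to X$, whose restriction to $V$ is the projection onto $C$. Our aim is to deform a curve in $V$ to $\mathscr V$.

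\subsection{Primitives of $2$-forms}
Consider triples $\lambda=(\alpha_0,\alpha_1,\varphi)$, where $\alpha_i$ is a $1$-form on $\widehat X|_{U_i}$ and $\varphi$ is a function on $\widehat X|_{U_{01}}$. Put
\[
\delta\lambda=\alpha_0-\alpha_1-d\varphi .
\]
Let $\delta_V$ be the operator given by the same formula for forms and functions on $V_0,V_1,V_{01}$.

Let $\Omega$ be a $2$-form on $V$ of weight $w$, and let $c\geq1$. A \emph{primitive of depth $c$} for $\Omega$ is a triple $\lambda$ of order at least $w$ such that $\delta\lambda$ has order at least $w+c$, and such that the part of weight $w$ of $d\alpha_0$ is $\Omega|_{V_0}$. By Lemma~\ref{lem:cone}, every homogeneous $2$-form has a primitive of depth $1$.

In each weight, the forms having a primitive of depth $c$ make up a linear subspace, and these subspaces decrease with $c$. Choose a homogeneous basis $\Omega_1,\dots,\Omega_e$ of $H^0(V,\Omega^2_V)$ adapted to these filtrations. Let $w_j$ be the weight of $\Omega_j$, and let $c_j\leq\infty$ be the supremum of the depths of its primitives. Put $J=\{j:c_j<\infty\}$. For $j\in J$, fix a primitive $\lambda_j$ of depth $c_j$. Let
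\[
\gamma_j\in H^0(V_{01},\Omega^1_V)
\]
be the part of $\delta\lambda_j$ of weight $w_j+c_j$.

\begin{lemma}\label{lem:indep}
The classes of the \v Cech cocycles $d\gamma_j$, for $j\in J$, are linearly independent in $H^1(V,\Omega^2_V)$.
\end{lemma}

\begin{proof}
Suppose there is a nontrivial relation. We may take it to be homogeneous, of some weight $u>0$. So $\gamma=\sum b_j\gamma_j$ satisfies $d\gamma=\beta_0-\beta_1$, where $\beta_i$ is a regular $2$-form of weight $u$ on $V_i$. By \eqref{eq:cartan},
\[
u\gamma=\iota_{\mathsf v}\beta_0-\iota_{\mathsf v}\beta_1+d\iota_{\mathsf v}\gamma .
\]
Hence $\gamma=\delta_V\lambda'$ for a triple $\lambda'$ of weight $u$. Lift $\lambda'$ to $\widehat X$ through the charts, and put $\lambda=\sum b_j\lambda_j-\lambda'$. Then $\delta\lambda$ has order at least $u+1$.

Let $w<u$ be the smallest $w_j$ with $b_j\neq0$. The triple $\lambda$ is a primitive of depth $u-w+1$ for $\sum_{w_j=w}b_j\Omega_j$. But every form occurring in this sum has $c_j=u-w$. This contradicts the choice of an adapted basis.
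\end{proof}

Let $\Theta$ be the span of the forms $d\gamma_j$. Choose the field $k$ of Section~\ref{sec:config} so that $X$, $C$ and the two charts are also defined over it. Let $\ell\geq2$ be larger than the weights of all the $\gamma_j$, and let $f:Z\to V$ be the curve given by Proposition~\ref{prop:config}.

\subsection{Deforming the curve}

\begin{proposition}\label{prop:lift}
The immersion $f$ extends to a map $\mathscr Z\to\mathscr V$, where $\mathscr Z$ is a flat formal deformation of $Z$ over $\CC[[s]]$.
\end{proposition}

\begin{proof}
Shrink $U_1$ so that $Z\to C$ is \'etale over it. Let $Z^0,Z^1,Z^{01}$ be the preimages of $U_0,U_1,U_{01}$ in $Z$. They are affine.

\emph{Step 1: the obstruction equations.} We use the chart over $U_1$. Since $Z^1\to U_1$ is \'etale, a deformation of $Z^1\to V$ into $\mathscr V$ is the same thing as a section of $N_f|_{Z^1}$ with coefficients in the maximal ideal of the base. Here $N_f|_{Z^1}$ is identified with the pullback of the bundle $V$, and the deformed map is obtained by adding the section to $f$ in the fibers. The same description applies over $Z^{01}$. So a deformation of $Z^0\to V$ and a deformation of $Z^1\to V$ give two such sections $u_0,u_1$ over $Z^{01}$, and the deformations glue when $u_0=u_1$. We also write $u_0,u_1$ for the corresponding maps to $\mathscr V$.

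Let $a=(a_1,\dots,a_d)$ be coordinates on $H^0(N_f)$. Put $B=\CC[[s,a]]$, with maximal ideal $\mm$. Let $\nu_1,\dots,\nu_r\in H^0(Z^{01},N_f)$ represent a basis of $H^1(N_f)$. There are deformations of the two pieces over $B$, whose first order term in $a$ is the tautological one, such that
\begin{equation}\label{eq:mismatch}
u_0-u_1=\sum_{i=1}^rF_i\nu_i,\qquad F_i\in\mm .
\end{equation}
Indeed, suppose they are given modulo $\mm^N$. Both pieces are affine, so they lift modulo $\mm^{N+1}$. The error in \eqref{eq:mismatch} lies in $H^0(Z^{01},N_f)\otimes\mm^N/\mm^{N+1}$. It is the sum of a coboundary and a combination of the $\nu_i$. We remove the first by changing the liftings, and we absorb the second into the $F_i$.

It remains to find power series $a(s)$ with $a(0)=0$ and $F_i(s,a(s))=0$ for all $i$.

\emph{Step 2: the residue theorem.} Let $\lambda=(\alpha_0,\alpha_1,\varphi)$ be a primitive of depth $c$ for a $2$-form $\Omega$ of weight $w$. Put
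\[
Q_\lambda=\Res u_1^*(s^{-w}\delta\lambda)\in s^cB .
\]
The terms $\alpha_1$ and $d\varphi$ contribute no residues. Next, we have
\[
\Res u_0^*(s^{-w}\alpha_0)=0 .
\]
To see this, glue the deformation of $Z^0$ to the trivial deformation of $Z^1$, as abstract curves. The result is a proper nodal curve over each $B/\mm^N$. The form in question is regular on it away from the points above $p$, so the residue theorem applies. Therefore
\[
Q_\lambda=\Res\bigl(u_1^*(s^{-w}\alpha_0)-u_0^*(s^{-w}\alpha_0)\bigr).
\]
Expand this using \eqref{eq:mismatch}. The first variation of the pullback of a $1$-form $\alpha$ in the direction $\nu$ is $\iota_\nu d\alpha+d\iota_\nu\alpha$, and the second term has no residue. Hence
\begin{equation}\label{eq:Q}
Q_\lambda\equiv\sum_iF_i\cdot\Res\Omega|_Z(\,\cdot\,,\nu_i)\pmod{\mm\cdot(F_1,\dots,F_r)} .
\end{equation}

The coefficient of $F_i$ is the Serre duality pairing of $\Omega|_Z$ with $\nu_i$. By Proposition~\ref{prop:config}(2) with $\theta=0$, the sections $\Omega_j|_Z$ span $H^1(N_f)^\vee$. Nakayama's lemma now shows that, for \emph{any} choice of primitives $\lambda_1,\dots,\lambda_e$ of $\Omega_1,\dots,\Omega_e$,
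\begin{equation}\label{eq:ideals}
(F_1,\dots,F_r)=(Q_{\lambda_1},\dots,Q_{\lambda_e}).
\end{equation}

\emph{Step 3: solving the equations.} For $j\in J$ we use the primitives fixed earlier, and write $Q_{\lambda_j}=s^{c_j}G_j$. Then
\[
G_j(0,0)=\Res f^*\gamma_j=0 .
\]
Indeed, the components of $Z$ form orbits under the $\ell$-th roots of unity, and the weight of $\gamma_j$ lies strictly between $0$ and $\ell$. So the contributions of each orbit sum to zero.

Up to sign, the derivative of $G_j$ with respect to $a$ at the origin is the functional
\[
H^0(N_f)\to\CC,\qquad\nu\mapsto\Res (d\gamma_j)|_Z(\,\cdot\,,\nu).
\]
These functionals are linearly independent. For suppose that the functional attached to $\theta=\sum b_jd\gamma_j$ vanishes. By Serre duality, the class of $\theta|_Z$ in $H^1(N_f^\vee\otimes\omega_Z)$ is zero. So there is a section $\sigma$ over $Z^0$ such that $\sigma-\theta|_Z$ is regular above $p$. By Proposition~\ref{prop:config}(2), the class of $\theta$ in $H^1(V,\Omega^2_V)$ is zero. Lemma~\ref{lem:indep} then gives $b_j=0$ for all $j$.

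By the formal implicit function theorem, there is $a(s)$ with $a(0)=0$ and $G_j(s,a(s))=0$ for all $j\in J$. For $j\notin J$ we may use in \eqref{eq:ideals} a primitive of any depth $c$, and then $Q_{\lambda_j}\in s^cB$. Hence $F_i(s,a(s))$ is divisible by $s^c$ for every $c$. So it vanishes.
\end{proof}

\subsection{End of the proof}
Compose $\mathscr Z\to\mathscr V$ with $\mathscr V\to X$. On the closed fiber we get the finite map $Z\to C$, of some degree $m$. So we have a formal family of stable maps to $X$. By Grothendieck's existence theorem it comes from a family over $\operatorname{Spec}\CC[[s]]$, which we still call $\mathscr Z$.

Let $\mathscr M$ be an irreducible component of the moduli stack of stable maps to $X$ \cite{FP97} which contains this family. It parametrizes an irreducible family of effective cycles, one of which is $mC$. We claim that every irreducible component of the universal curve over $\mathscr M$ dominates $X$.

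Let $X'\subset X$ be the image of such a component. It is closed and defined over $k$. The component surjects onto $\mathscr M$ with fibers of dimension one. So $X'$ contains the image of an irreducible component $\mathscr Z'$ of $\mathscr Z$. The scheme $\mathscr Z'$ is flat over $\CC[[s]]$, and its closed fiber contains a component $Z_i$ of $Z$.

Suppose that $X'\neq X$. Then the ideal of $X'$ in $\OO_{\widehat X}(U_0)$ contains a nonzero element $u$ defined over $k$. Let $u_w\neq0$ be its part of lowest weight. The function $u$ vanishes on the completion of $\mathscr Z'$ over $U_0$. By flatness, so does $s^{-w}u$. Setting $s=0$, we find that $u_w$ vanishes on $f(Z_i)\cap V_0$. But $Z_i$ is a generic member of the dominant family $T$, so it passes through a point of $V_0$ which is generic over $k$. This is a contradiction, and Theorem~\ref{thm:A} is proved. \qed

\section{Applications of Theorem \ref{thm:A}}

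\subsection{Threefolds}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By adjunction, $\bigwedge^2N\otimes\omega_C^{-1}=\OO_C(-K_X)$. This line bundle has positive degree, so Theorem~\ref{thm:A} applies.
\end{proof}

For Theorem~\ref{thm:C} we use two known facts. Let $C$ be a smooth curve with ample normal bundle in a smooth projective variety, and let $D$ be a pseudoeffective divisor. Then $D\cdot C\geq0$ \cite[Corollary 8.4.3]{Laz04}. If $D\cdot C=0$, then $\kappa_\sigma(D)=0$, by \cite[Theorem 1]{Ott16} or by the restriction theorem of \cite{Lau18}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For surfaces in $X$ the statement is \cite[Theorem III.4.2]{Har70}, and for points it is trivial. Let $C$ be a smooth curve with ample normal bundle. The two facts above, applied to $D=-K_X$, give $K_X\cdot C<0$. We conclude by Theorem~\ref{thm:B}.
\end{proof}

\begin{remark}
The hypothesis of Theorem~\ref{thm:C} holds whenever $-K_X$ is big, for example on weak Fano threefolds and on smooth projective toric threefolds. It also holds whenever $-K_X$ is nef and not numerically trivial.
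\end{remark}

\subsection{Semistable normal bundles}
When the normal bundle is semistable, the hypothesis of Theorem~\ref{thm:A} has a simple meaning in every dimension.

\begin{corollary}
Let $C$ be a smooth connected curve of genus $g\geq1$ in a smooth projective variety $X$ of dimension $n$. Suppose that its normal bundle is semistable, and that the expected dimension $-K_X\cdot C+(n-3)(1-g)$ of the Hilbert scheme at $C$ is positive. Then some positive multiple of $C$ moves in a covering family.
\end{corollary}

\begin{proof}
The expected dimension is $\chi(N)=(n-1)(\mu(N)-g+1)$. So all slopes of $N$ are greater than $g-1\geq0$, and Theorem~\ref{thm:A} applies.
\end{proof}

\end{document}
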